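\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for the parabolic Monge-Amp\`ere equation with periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yan-Bao's classification of ancient solutions of $-u_t\det D_x^2u=f$, where $f$ is positive and periodic in space and time. One pointwise inequality for second differences, combined with Minkowski's theorem on successive minima, bounds the Hessian of $u$. The Krylov-Safonov inequalities then give the classification. The proof uses no cell problem, no homogenization, and no Pogorelov, Evans-Krylov or Schauder estimate, and it requires less regularity of $f$.

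\medskip
\noindent\textbf{Keywords: }parabolic Monge-Amp\`ere equation, ancient solution, Liouville theorem, successive minima.

\medskip
\noindent\textbf{Mathematics Subject Classification: }35K96, 35B53.
\end{abstract}
\maketitle

\section{introduction}

We study the ancient solutions of
\begin{equation}\label{pma}
-u_t\det D_x^2u=f\quad\text{in}\quad\R^{n+1}_-:=\R^n\times(-\infty,0]
\end{equation}
that are p-convex, that is, convex in $x$ and nonincreasing in $t$. We call a function periodic if it is invariant under $t\mapsto t-1$ and under $x\mapsto x+e_i$ for each standard basis vector $e_i$ of $\R^n$.

The operator in \eqref{pma} goes back to Krylov \cite{k76}. Guti\'errez-Huang \cite{gh98} proved a Liouville theorem for constant $f$, Zhang-Bao \cite{zb18} for periodic $f=f(x)$, and Yan-Bao \cite{yb26} for periodic $f=f(x,t)$. Our aim is a simpler proof of the last result, in the following slightly stronger form.

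\begin{theorem}\label{liouville}
Let $n\ge1$, and let $f\in C^0(\R^{n+1}_-)$ be positive and periodic. Assume that, for some $\kappa_0\ge0$ and all $x,y\in\R^n$, $t\le0$,
\begin{equation}\label{semiconvex}
\log f(x+y,t)+\log f(x-y,t)-2\log f(x,t)\ge-\kappa_0|y|^2.
\end{equation}
Let $u\in C^{2,1}(\R^{n+1}_-)$ be a p-convex solution of \eqref{pma} such that
\begin{equation}\label{ut}
m_1\le-u_t\le m_2\quad\text{in}\quad\R^{n+1}_-
\end{equation}
for positive constants $m_1,m_2$. Then
\[
u(x,t)=-\tau t+\frac12x'Ax+b\cdot x+v(x,t),
\]
where $v$ is periodic, $b\in\R^n$, $\tau>0$, $A$ is symmetric and positive definite, and
\begin{equation}\label{compatibility}
\tau\det A=\int_{[0,1]^n\times[-1,0]}f\,dxdt.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{yb26} assumes $f\in C^{2+\alpha,\frac{2+\alpha}{2}}$. Then $D_x^2\log f$ is bounded, so \eqref{semiconvex} holds. Positivity of $f$ is left implicit in that statement. It is used in the proof there, and the example $u=-t$, $f=0$ shows that it cannot simply be omitted.
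\end{remark}

\begin{remark}
A linear change of variables gives the theorem for any lattice of spatial periods and any time period, with the mean of $f$ on the right of \eqref{compatibility}. For constant $f$ all periods are allowed, so $v$ is constant. Thus the theorem of \cite{gh98}, which we do not use, is reproved as well.
\end{remark}

The elliptic model is due to Caffarelli-Li \cite{cl04}. Li-Lu \cite{ll22} extended it to data with bounded logarithm, and Jin-Li-Tran-Tu \cite{jltt25} to periodic measures. We do not treat such rough data. The proofs known to us, elliptic and parabolic, share one scheme. One solves a cell problem, as in Li \cite{l90}, and uses its solutions to prove a homogenization estimate with a rate. An iteration over scales, based on the regularity theory for $f\equiv1$, then shows that $u$ is asymptotically quadratic. In \cite{yb26} the cell problem is the subject of a separate existence theorem, while the iteration and the ensuing Hessian bound follow \cite{zb18}.

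We need none of these steps, and in particular we neither use nor reprove that existence theorem. They are replaced by one inequality for
\[
\delta_yu(x,t):=u(x+y,t)+u(x-y,t)-2u(x,t).
\]
Namely, if $\delta_y\log f\ge-\kappa$ with $\kappa\ge0$, then
\begin{equation}\label{key}
\delta_yu\le C\left(s^{-2}+\kappa\right)\delta_{sy}u\quad\text{in }\R^{n+1}_-,\quad\text{for all }s\ge1.
\end{equation}
For $y\in\Z^n$ we may take $\kappa=0$, and Minkowski's theorem turns \eqref{key} into quadratic growth of $u$. For small $y$, the same inequality bounds $D_x^2u$. Finally, a limit of translates of $u$ takes the place of the solution of the cell problem. To our knowledge, this route to the theorem is new.

Several ingredients are borrowed. Caffarelli-Li \cite{cl04} observed that lattice second differences are subsolutions, studied their suprema by the weak Harnack inequality, and concluded by combining discrete concavity with the Harnack inequality. Section \ref{final} shortens their argument and its parabolic versions in \cite{zb18,yb26}. The use of first differences at its end is in the spirit of Moser-Struwe \cite{ms92}. Lemma \ref{sections} belongs to Caffarelli's theory of sections, see \cite[Chapter 3]{g16}. Lemma \ref{meanvalue} is a parabolic counterpart of the local maximum principle in the theory of Caffarelli-Guti\'errez \cite{cg97} (see Huang \cite{h99} for time-independent potentials), and its proof uses the point selection of Krylov-Safonov \cite{ks80}. For the elliptic equation with $f\equiv1$, Yuan \cite{y23} derived a Hessian bound from a different mean value inequality.

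Section \ref{identity} contains the identity behind \eqref{compatibility}. We prove \eqref{key} in Section \ref{differences}, the Hessian bound in Section \ref{growth}, and Theorem \ref{liouville} in Section \ref{final}. The classical results we quote are stated where they are used.

Throughout, $u\in C^{2,1}$ means that $u,D_xu,D_x^2u,u_t$ are continuous. We write $u_{ij}$ for the entries of $D_x^2u$ and $u^{ij}$ for those of its inverse, and we sum over repeated indices. The ball $B_r(x)$ lies in $\R^n$, $B_r:=B_r(0)$, and $|E|$ is the Lebesgue measure of $E$. The positive constants $c,C$ may change from line to line.

\section{an integral identity for periodic functions}\label{identity}

The following is Lemma 2.1 of \cite{yb26}, with general $\tau$ and $A$.

\begin{lemma}\label{integral}
If $v\in C^{2,1}$ is periodic, $\tau\in\R$ and $A$ is symmetric, then
\[
\int_{[0,1]^n\times[-1,0]}(\tau-v_t)\det(A+D_x^2v)\,dxdt=\tau\det A.
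\]
\end{lemma}

\begin{proof}
We work on the torus $\R^{n+1}/\Z^{n+1}$ and, after mollifying, assume that $v$ is smooth. Let $J$ and $(V^{ij})$ be the determinant and the cofactor matrix of $A+sD_x^2v$. Then $J_t=sV^{ij}v_{ijt}$, and the rows of $(V^{ij})$ are divergence free. Integrating by parts twice in $x$, we find
\[
\frac{d}{ds}\int(\tau-sv_t)J=\int\left(-v_tJ+(\tau-sv_t)V^{ij}v_{ij}\right)=-\int(v_tJ+vJ_t)=0.
\]
Now compare $s=0$ with $s=1$.
\end{proof}

\section{an inequality for second differences}\label{differences}

Periodicity plays no role in this section. We call $u\in C^{2,1}(\R^{n+1}_-)$ \emph{$\Lambda$-admissible} if it is convex in $x$ and both $-u_t$ and $\det D_x^2u$ take values in $[\Lambda^{-1},\Lambda]$. Unless stated otherwise, constants in this section depend only on $n$ and $\Lambda$. For such $u$ put
\[
f:=-u_t\det D_x^2u,\qquad L\varphi:=\frac{\varphi_t}{u_t}+u^{ij}\varphi_{ij}.
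\]
Then $Lu=n+1$. At a point where $\varphi_t\le0$ and $D_x^2\varphi\ge0$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
L\varphi\ge(n+1)\left(\frac{-\varphi_t\det D_x^2\varphi}{f}\right)^{\frac1{n+1}}.
\end{equation}
Taking $\varphi=u(\cdot+y,\cdot)$ and using $a\ge1+\log a$, we get
\begin{equation}\label{translate}
L\big(u(\cdot+y,\cdot)-u\big)\ge\log f(\cdot+y,\cdot)-\log f.
\end{equation}
In particular $L\delta_yu\ge\delta_y\log f$.

We first record what is needed about a single time slice. We use the comparison principle for $\det D^2$ and two classical facts.
\begin{itemize}
\item John's lemma \cite{j48}: a convex body $K\subset\R^n$ contains an ellipsoid whose dilation by $n$ about its center contains $K$. If $K=-K$, the center can be taken to be $0$.
\item Aleksandrov's estimate \cite[Theorem 1.4.2]{g16}: if $S$ is a bounded convex domain and $\varphi\in C^2(S)\cap C^0(\overline S)$ is convex and vanishes on $\partial S$, then
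\[
|\varphi(x)|^n\le C(n)(\operatorname{diam}S)^{n-1}\operatorname{dist}(x,\partial S)\int_S\det D^2\varphi.
\]
\end{itemize}

\begin{lemma}\label{sections}
Let $\psi\in C^2(\R^n)$ be convex, with $\psi(0)=0$, $D\psi(0)=0$ and $\Lambda^{-1}\le\det D^2\psi\le\Lambda$. There is $p=p(n,\Lambda)\ge1$ such that:
\begin{enumerate}
\item[(a)] $cH^{n/2}\le|\{\psi<H\}|\le CH^{n/2}$ for all $H>0$;
\item[(b)] $\psi(sx)\le C|s|^p\psi(x)$ for all $x\in\R^n$ and all real $s$ with $|s|\ge1$;
\item[(c)] if $\psi<N$ in $B_1$, then $\psi(x)\ge c(n,\Lambda,N)|x|^p$ in $B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D^2\psi>0$, the set $S=\{\psi<H\}$ is bounded. Statements (a) and (b) are invariant under linear maps of determinant one, so in proving them we may assume $B_r(x_0)\subset S\subset B_{nr}(x_0)$. By comparison,
\[
\begin{aligned}
\psi-H&\ge\tfrac12\Lambda^{1/n}\left(|x-x_0|^2-n^2r^2\right)&&\text{in }S,\\
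\psi-H&\le\tfrac12\Lambda^{-1/n}\left(|x-x_0|^2-r^2\right)&&\text{in }B_r(x_0).
\end{aligned}
\]
As $\min\psi=0$, this gives $cr^2\le H\le Cr^2$, and hence (a).

Aleksandrov's estimate for $\psi-H$ now gives $\operatorname{dist}(x,\partial S)\ge cr$ whenever $\psi(x)\le H/2$, and in particular at $0$. Such points $x$ satisfy $|x|\le2nr$. So $(1+\sigma)x$ and $-\sigma x$ lie in $S$ for some $\sigma=\sigma(n,\Lambda)\in(0,1]$. Choosing $H=2\psi(x)$, we obtain
\[
\psi((1+\sigma)x)\le2\psi(x),\qquad\psi(-\sigma x)\le2\psi(x)\qquad\text{for all }x.
\]
Since $\psi$ increases along rays from $0$, iteration gives (b), with $(1+\sigma)^p=2$.

In (c), the convex set $\{\psi<N\}$ contains $B_1$ and has volume at most $CN^{n/2}$. Hence it lies in $B_R$ for some $R=R(n,\Lambda,N)\ge1$. For $0<|x|<1$, (b) gives $N\le\psi(Rx/|x|)\le C(R/|x|)^p\psi(x)$.
\end{proof}

Next we use the maximum principle of Krylov \cite{k76} and Tso \cite{t85}, see also \cite[Section 7.1]{l96}. Let $Q=B_r(x_1)\times(t_0,t_1]$ with $r\le1$, and let $\zeta\in C^{2,1}(\overline Q)$ be nonpositive on the parabolic boundary $\partial_pQ$, which consists of the bottom and the side of $Q$. Then
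\begin{equation}\label{abp}
\Big(\sup_Q\zeta^+\Big)^{n+1}\le C(n)\int_\Gamma\zeta_t\det(-D_x^2\zeta),
\end{equation}
where $\Gamma:=Q\cap\{\zeta>0,\ \zeta_t\ge0,\ D_x^2\zeta\le0\}$.

\begin{lemma}\label{meanvalue}
Let $u$ be $\Lambda$-admissible with $0\le u(\cdot,0)\le1$ in $B_3$, and let $Q_1=B_1\times(-1,0]$. If $w\in C^{2,1}(\overline{Q_1})$ satisfies $w\ge0$ and $Lw\ge-\kappa$ for a constant $\kappa\ge0$, then
\[
w(0,0)\le C\left(\int_{Q_1}w\,dxdt+\kappa\right).
\]
\end{lemma}

\begin{proof}
The bounds on $u_t$ and convexity give
\begin{equation}\label{gradient}
0\le u\le1+\Lambda\ \text{ in }B_3\times[-1,0],\qquad|D_xu|\le1+\Lambda\ \text{ in }\overline{B_2}\times[-1,0].
\end{equation}
Replacing $w$ by $w+\kappa u$, we may therefore assume $\kappa=0$. We may also assume $w(0,0)>0$.

Put $\beta=(n+1)p$ and $d(x,t)=1-\max\{|x|,|t|\}$. Let $X_1=(x_1,t_1)$ maximize $d^\beta w$ over $\overline{Q_1}$, and set
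\[
M=w(X_1),\qquad r=\tfrac12d(X_1),\qquad Q=B_r(x_1)\times(t_1-r,t_1].
\]
Then $w(0,0)\le(2r)^\beta M$. Also $d\ge r$ in $\overline Q$, so $w\le2^\beta M$ there.

Let $\Psi(x,t)=u(x,t)-u(X_1)-D_xu(X_1)\cdot(x-x_1)$. By \eqref{gradient}, Lemma \ref{sections}(c) applies to $\Psi(x_1+\cdot,t_1)$. Thus
\[
\Psi\ge c|x-x_1|^p+\Lambda^{-1}(t_1-t)\quad\text{in }\overline Q,
\]
and $\Psi\ge c_0r^p$ on $\partial_pQ$ with $c_0=c_0(n,\Lambda)>0$. Consider
\[
\zeta=w-\frac M2-a\Psi,\qquad a=\frac{2^\beta M}{c_0r^p}.
\]
We have $\zeta\le0$ on $\partial_pQ$, $\zeta(X_1)=M/2$ and $L(-\zeta)\le(n+1)a$. By \eqref{amgm} with $\varphi=-\zeta$, the integrand in \eqref{abp} is at most $\Lambda^2a^{n+1}$. Hence $|\Gamma|\ge c(M/a)^{n+1}\ge cr^\beta$. Since $w>M/2$ on $\Gamma$,
\[
\int_{Q_1}w\ge cMr^\beta\ge c\,w(0,0).\qedhere
\]
\end{proof}

\begin{prop}\label{keyprop}
Let $u$ be $\Lambda$-admissible, and let $y\in\R^n$ and $\kappa\ge0$ satisfy $\delta_y\log f\ge-\kappa$ in $\R^{n+1}_-$. Then \eqref{key} holds with $C=C(n,\Lambda)$.
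\end{prop}

\begin{proof}
The statement is unaffected by translating $u$ in space or backward in time, and by subtracting an affine function of $x$. So it suffices to prove \eqref{key} at $(0,0)$, assuming $u(0,0)=0$ and $D_xu(0,0)=0$. Let
\[
\psi(x)=u(x,0),\qquad\phi(x)=\psi(x)+\psi(-x)=\delta_xu(0,0).
\]
The function $\phi$ is even and convex, and $\psi\le\phi\le C\psi$ by Lemma \ref{sections}(b). Hence Lemma \ref{sections}(a) gives
\begin{equation}\label{volume}
cH^{n/2}\le|\{\phi\le H\}|\le CH^{n/2}\quad\text{for all }H>0.
\end{equation}

Since $\phi(y)\le\phi(sy)$, we may assume $s\ge3n$ and $y\ne0$. Take $H=\phi(sy)$. By John's lemma there is a linear map $T$ with
\[
T\overline{B_3}\subset\{\phi\le H\}\subset T\overline{B_{3n}}.
\]
The vector $k=T^{-1}y$ satisfies $|k|\le3n/s\le1$. By \eqref{volume}, $(\det T)^2$ is comparable to $H^n$. Therefore
\[
\hat u(x,t):=H^{-1}u(Tx,Ht)
\]
is $\Lambda'$-admissible with $\Lambda'=\Lambda'(n,\Lambda)$, and $0\le\hat u(\cdot,0)\le1$ in $B_3$.

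Let $w=\delta_k\hat u\ge0$. Since $-\hat u_t\det D_x^2\hat u$ is a constant multiple of $f(Tx,Ht)$, \eqref{translate} gives $\hat Lw\ge-\kappa$, where $\hat L$ is the operator associated with $\hat u$. For $-1\le t\le0$, the divergence theorem and \eqref{gradient} for $\hat u$ give
\[
\begin{aligned}
\int_{B_1}w\,dx&=\int_{-1}^1(1-|\theta|)\int_{B_1}k'D_x^2\hat u(x+\theta k,t)k\,dxd\theta\\
&\le|k|^2\int_{B_2}\Delta_x\hat u\,dx\le C|k|^2.
\end{aligned}
\]
Lemma \ref{meanvalue} now yields $\phi(y)/\phi(sy)=w(0,0)\le C(s^{-2}+\kappa)$.
\end{proof}

\section{growth of $u$ at infinity and the Hessian bound}\label{growth}

From now on $u$ and $f$ are as in Theorem \ref{liouville}, and constants may depend on both. Since $f$ is continuous, positive and periodic, $u$ is $\Lambda$-admissible for some $\Lambda$. After subtracting an affine function of $x$, we have $u(0,0)=0$ and $D_xu(0,0)=0$, so $u\ge0$.

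We recall Minkowski's second theorem \cite[Chapter VIII]{c59}. Let $K=-K$ be a compact convex body in $\R^n$, and let $\rho_i$ be the least $\rho$ for which $\rho K$ contains $i$ linearly independent vectors of $\Z^n$. Then
\begin{equation}\label{minkowski}
\rho_1\rho_2\cdots\rho_n|K|\le2^n.
\end{equation}

\begin{prop}\label{hessian}
There is $C_0$ such that $C_0^{-1}I\le D_x^2u\le C_0I$ in $\R^{n+1}_-$.
\end{prop}

\begin{proof}
If $z\in\Z^n$, then $\delta_z\log f=0$. So Proposition \ref{keyprop} gives
\begin{equation}\label{lattice}
\delta_zu\le C_1s^{-2}\delta_{sz}u\qquad\text{for }z\in\Z^n,\ s\ge1.
\end{equation}

\textbf{Step 1: Quadratic growth.} Let $\phi(x)=u(x,0)+u(-x,0)$. This function is positive away from $0$ and tends to infinity with $|x|$. For $H\ge1$ put $K_H=H^{-1/2}\{\phi\le H\}$. Then $|K_H|\ge c$ by \eqref{volume}. Using \eqref{lattice} at the origin with $s=\sqrt H/\rho$, we see that
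\begin{equation}\label{short}
\phi(z)\le C_1\rho^2\qquad\text{if }z\in\Z^n\cap\rho K_H\text{ and }0<\rho\le\sqrt H.
\end{equation}
Since $\phi$ has a positive minimum on $\Z^n\setminus\{0\}$, \eqref{short} shows that the first minimum of $K_H$ satisfies $\rho_1\ge c$, uniformly in $H\ge1$. By \eqref{minkowski}, $\rho_n\le C_2$ for some $C_2\ge1$ independent of $H$.

Let $H\ge C_2^2$. Then $C_2K_H$ contains $n$ linearly independent lattice vectors. By \eqref{short} they belong to the finite set $\{z\in\Z^n:\phi(z)\le C_1C_2^2\}$, which does not depend on $H$. So there are only finitely many possibilities for the convex hull of these vectors and their negatives, and each is a neighborhood of $0$. Hence $K_H\supset B_c$ with $c$ independent of $H$. This means that $\phi\le H$ in $B_{c\sqrt H}$ for all large $H$. Together with \eqref{ut}, it gives
\begin{equation}\label{quadratic}
0\le u(x,t)\le C(1+|x|^2)+m_2|t|.
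\end{equation}

\textbf{Step 2: Differences of unit size.} Fix $(x,t)$ and let $s\to\infty$ in \eqref{lattice}. By \eqref{quadratic}, $\delta_zu(x,t)\le C|z|^2$ for all $z\in\Z^n$, with $C$ independent of $(x,t)$. Since $\delta_yu$ is convex in $y$, it follows that $\delta_yu\le C$ for all $y\in[-1,1]^n$.

\textbf{Step 3: Small differences.} For $0<|y|\le1$, apply Proposition \ref{keyprop} with $s=1/|y|$ and $\kappa=\kappa_0|y|^2$. By Step 2,
\[
\delta_yu\le C|y|^2\delta_{y/|y|}u\le C|y|^2.
\]
Letting $y\to0$ gives $D_x^2u\le CI$. The lower bound follows from $\det D_x^2u\ge\Lambda^{-1}$.
\end{proof}

\section{proof of Theorem \ref{liouville}}\label{final}

Let $\mathcal F$ be the family of functions $u(x+z,t-l)-\ell(x)$, where $z\in\Z^n$, $l\ge0$ is an integer and $\ell$ is affine. Each $\tilde u\in\mathcal F$ satisfies \eqref{pma}, \eqref{ut} and the bounds of Proposition \ref{hessian}. Put $u^\theta=\theta u+(1-\theta)\tilde u$. Subtracting the logarithms of the two equations, we see that $h=u-\tilde u$ solves $h_t=a^{ij}h_{ij}$, where
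\[
(a^{ij})=\left(\int_0^1\frac{d\theta}{-u^\theta_t}\right)^{-1}\int_0^1(D_x^2u^\theta)^{-1}d\theta.
\]
The eigenvalues of this matrix lie in $[m_1/C_0,m_2C_0]$. The same is true of the matrix $(-u_tu^{ij})$ in the operator $u_tL=D_t-(-u_tu^{ij})D_{ij}$.

For coefficients with these bounds we use the Krylov-Safonov inequalities, see \cite{ks80} and \cite[Chapter 7]{l96}. Set
\[
Q_R^-=B_R\times(-5R^2,-4R^2),\qquad Q_R^+=B_R\times(-R^2,0].
\]
There are $\varepsilon\in(0,1)$ and $C$, depending only on $n$ and the eigenvalue bounds, such that every nonnegative $g\in C^{2,1}(B_{4R}\times(-16R^2,0])$ satisfies
\begin{align}
\bigg(\frac1{|Q_R^-|}\int_{Q_R^-}g^\varepsilon\bigg)^{1/\varepsilon}&\le C\inf_{Q_R^+}g&&\text{if }g_t\ge a^{ij}g_{ij},\label{weak}\\
\sup_{Q_R^-}g&\le C\inf_{Q_R^+}g&&\text{if }g_t=a^{ij}g_{ij}.\label{harnack}
\end{align}
If $g$ is defined in $\R^{n+1}_-$ and $\inf g=0$, the right-hand sides tend to $0$ as $R\to\infty$.

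\begin{lemma}\label{constant}
Let $U$ be a locally uniform limit of functions in $\mathcal F$, and let $h=u-U$. If $h$ is bounded, or if $h$ is bounded above and $1$-periodic in $t$, then $h$ is constant.
\end{lemma}

\begin{proof}
The function $g=\sup h-h$ is a locally uniform limit of solutions $g_j$ of equations of the above type. For fixed $R$ and $\eta>0$, \eqref{harnack} applies to $g_j+\eta$ when $j$ is large. So \eqref{harnack} holds for $g$, and $\sup_{Q_R^-}g\to0$ as $R\to\infty$. If $h$ is periodic in $t$, this forces $g=0$. If $h$ is bounded, the same argument applies to $h-\inf h$, and adding the two conclusions gives $\sup h-\inf h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
\textbf{Step 1: Periodicity in time.} By \eqref{ut} and Lemma \ref{constant}, $u(x,t)-u(x,t-1)$ equals a constant $-\tau$, with $m_1\le\tau\le m_2$. Thus $u+\tau t$ is $1$-periodic in $t$.

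\textbf{Step 2: An extremal limit of translates.} Call a finite list $Z=(z_1,\dots,z_k)$ of vectors of $\Z^n$ \emph{balanced} if $z_1+\dots+z_k=0$. Repetitions are allowed. For such a list put
\[
\Sigma_Zu(x,t)=\sum_{i=1}^k\big(u(x+z_i,t)-u(x,t)\big).
\]
The operator $\Sigma_Z$ annihilates affine functions. The function $\Sigma_Zu$ is bounded by Proposition \ref{hessian} and Taylor's formula, is periodic in $t$ by Step 1, and satisfies $L\Sigma_Zu\ge0$ by \eqref{translate}. Let
\[
M_Z=\sup_{\R^{n+1}_-}\Sigma_Zu,\qquad g_Z=M_Z-\Sigma_Zu\ge0.
\]
By \eqref{weak}, the mean of $g_Z^\varepsilon$ over $Q_R^-$ tends to $0$. Since $g_Z$ is bounded and periodic in $t$, it follows that
\begin{equation}\label{meanzero}
R^{-n}\int_{B_R\times(-1,0)}g_Z\to0\quad\text{as }R\to\infty.
\end{equation}

Enumerate the balanced lists as $Z_1,Z_2,\dots$. For fixed $j$ and large $R$, the ball $B_R$ contains at least $c(n,j)R^n$ disjoint balls of radius $j$ with centers in $\Z^n$. So by \eqref{meanzero} there is $\xi_j\in\Z^n$ with
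\begin{equation}\label{goodball}
\int_{B_j(\xi_j)\times(-1,0)}(g_{Z_1}+\dots+g_{Z_j})\le\frac1j.
\end{equation}
The functions
\[
U_j(x,t)=u(x+\xi_j,t)-u(\xi_j,0)-D_xu(\xi_j,0)\cdot x
\]
belong to $\mathcal F$ and satisfy $0\le U_j\le\frac12C_0|x|^2+m_2|t|$. By convexity and \eqref{ut} they are locally equi-Lipschitz, so a subsequence converges locally uniformly to a function $U$. Then $U+\tau t$ is $1$-periodic in $t$, and \eqref{goodball} gives
\begin{equation}\label{extremal}
\Sigma_ZU\equiv M_Z\quad\text{for every balanced }Z.
\end{equation}

\textbf{Step 3: The difference $h=u-U$ is linear.} We have $h(0,0)=0$, and $\Sigma_Zh\le0$ by \eqref{extremal}. Evaluating at the origin, we obtain for all finite sums
\begin{equation}\label{jensen}
\sum_i\mu_ih(z_i,0)\le0\qquad\text{whenever}\quad z_i\in\Z^n,\quad\mu_i>0,\quad\sum_i\mu_iz_i=0.
\end{equation}
Indeed, integer weights correspond to balanced lists, and rational weights follow by scaling. Real weights follow because the rational solutions of the integer system $\sum\mu_iz_i=0$ are dense among its real solutions.

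Consider the convex cone in $\R^n\times\R$ generated by $(0,-1)$ and the points $(z,h(z,0))$, $z\in\Z^n$. By \eqref{jensen} it does not contain $(0,1)$. Hence it lies in a half-space $\{(x,r):ar\le q\cdot x\}$ with $(q,a)\ne0$. The point $(0,-1)$ shows that $a\ge0$. If $a=0$, then $q\cdot z\ge0$ for all $z\in\Z^n$, which forces $q=0$. So we may take $a=1$, and
\[
h(z,0)\le q\cdot z\quad\text{for all }z\in\Z^n.
\]

By Proposition \ref{hessian}, $\frac12C_0|x|^2-U(x,0)$ is convex. Hence, for each $z\in\Z^n$, so is
\[
h(x,0)-q\cdot x+\tfrac12C_0|x-z|^2.
\]
On the cube $z+[0,1]^n$ this function attains its maximum at a vertex. Therefore $h(x,0)-q\cdot x\le nC_0/2$ in $\R^n$. Since $h$ is periodic and uniformly Lipschitz in $t$, the function $h-q\cdot x$ is bounded above in $\R^{n+1}_-$. Lemma \ref{constant}, applied to $U+q\cdot x$, shows that it is constant. By \eqref{extremal}, $\Sigma_Zu$ is therefore constant for every balanced $Z$.

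\textbf{Step 4: The decomposition.} For $1\le i,j\le n$, the expression
\[
A_{ij}:=u(x+e_i+e_j,t)-u(x+e_i,t)-u(x+e_j,t)+u(x,t)
\]
equals $\Sigma_{(e_i+e_j,-e_i,-e_j)}u-\Sigma_{(e_i,-e_i)}u-\Sigma_{(e_j,-e_j)}u$. So $A=(A_{ij})$ is a constant symmetric matrix. Let $W=u+\tau t-\frac12x'Ax$. By the definition of $A$ and Step 1, the function
\[
W(x+e_i,t)-W(x,t)=u(x+e_i,t)-(Ax)_i-\tfrac12e_i'Ae_i-u(x,t)
\]
is periodic, hence bounded. By Lemma \ref{constant} it equals a constant $b_i$. Thus $v=W-b\cdot x$ is periodic.

For $z\in\Z^n$ we now have $z'Az=\delta_zu\ge C_0^{-1}|z|^2$. Since rational directions are dense, $A\ge C_0^{-1}I$. Finally $f=(\tau-v_t)\det(A+D_x^2v)$, and Lemma \ref{integral} gives \eqref{compatibility}.
\end{proof}

\end{document}
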